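\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Resolution Property and Elementary Transformations]
{The Resolution Property via Elementary Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
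\noindent We give a short proof of Mathur's theorem that separated tame Artin curves and normal separated tame Artin surfaces have the resolution property. On a surface, the vector bundles are obtained from reflexive sheaves by elementary transformations along a curve. Tameness plays no role, so the theorem extends to stacks with finite diagonal. The existence of Azumaya algebras is recovered as a corollary.
\end{abstract}
\maketitle

\section{Introduction}

A noetherian algebraic stack is said to have the resolution property when each of its coherent sheaves receives a surjection from a vector bundle. On a quasi-projective scheme, sums of line bundles suffice. But a proper normal surface can have trivial Picard group, and on a stack the bundles must also account for the representations of the stabilizers. So even in low dimension they have to be built by hand. Mathur did this for tame stacks in \cite{Mathur}. We give a short proof of the following form of his theorem.

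\begin{Theorem}\label{main}
Let $\sX$ be an algebraic stack of finite type over a field $k$, with finite diagonal. Suppose that
\begin{enumerate}
\item $\dim\sX\leq 1$, or
\item $\sX$ is normal and $\dim\sX=2$.
\end{enumerate}
Then $\sX$ has the resolution property. Consequently it is the stack quotient of a quasi-affine scheme by $\mathbf{GL}_n$ for some $n$.
\end{Theorem}

Tame stacks have finite inertia by definition \cite{AOV}, so the diagonal of a separated tame stack is proper and quasi-finite, hence finite. Thus Theorem \ref{main} contains \cite[Theorem 1]{Mathur}, and it also allows wild stabilizers.

The proof for surfaces in \cite{Mathur} treats three layers in turn: the coarse space, the rigidification of $\sX$, and a gerbe over the latter. It relies on the structure of linearly reductive group schemes, non-abelian cohomology, deformation theory, Grothendieck's existence theorem, Tannaka duality, Gabber's theorem for affine schemes, Nagata compactification and Gross' $1$-ample families. We need none of these, and we do not assume the theorem for schemes or algebraic spaces.

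Instead, we work on $\sX$ itself. There are enough reflexive sheaves, and they are locally free outside a finite set. After henselizing at this set, $\sX$ acquires a finite flat cover by a semi-local scheme. On that cover, elementary transformations along a fixed curve turn a reflexive sheaf with trivial determinant into a free one. Each transformation is the kernel of a map to a sheaf on the curve. The curve can be taken affine, so this map can be approximated by one defined on $\sX$, and a close approximation has an isomorphic kernel (Proposition \ref{approx}). Two applications of this principle prove the theorem.

The surjectivity of the Brauer map, which is an input in \cite{Mathur}, now follows from the theorem.

\begin{corollary}\label{brauer}
If $\sX$ is as in Theorem \ref{main}, then $\Br(\sX)=\Br'(\sX)$. That is, every torsion class in $\mathrm{H}^2(\sX,\mathbf{G}_m)$ is the class of an Azumaya algebra.
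\end{corollary}

\noindent\textbf{Earlier work}: The resolution property was proved for normal separated surfaces which are schemes by Schr\"oer and Vezzosi \cite{SV}, and without normality by Gross \cite{GrossSurf}. Besides the tame case of Theorem \ref{main}, the paper \cite{Mathur} has results on non-normal algebraic spaces and on certain stacks which are regular in codimension one; we do not reprove those. Mathur and Schr\"oer \cite{MS} later found another method for algebraic spaces, which also gives results in higher dimension. They note that it does not apply to stacks, and ask about stacks with finite diagonal \cite[Remark 1.1]{MS}. Smooth separated Deligne--Mumford stacks with quasi-projective coarse space are treated in all dimensions in \cite{KV,BHM,OO}. We know of no earlier proof of Theorem \ref{main} without tameness.

Several of our ideas are borrowed. From \cite{Mathur} we take the plan for curves, which is to glue a generic bundle to a henselian one. For surfaces we take from it the use of an affine curve through the singular points with affine complement. Discarding regular points already occurs in \cite{Schroer}. Elementary transformations, performed on a projective birational model, are used in \cite{Schroer,SV,GrossSurf}. Comparing two bundles through their tensor product, as in \eqref{AB}, is a variant of a trick of Gabber \cite{Gabber}. Lemma \ref{duals} is Hovey's argument \cite[Proposition 1.4.4]{Hovey} with coherent sheaves in place of vector bundles; for regular stacks compare \cite[Lemma 4.12]{IO}. Lemma \ref{flag} is the classical argument of Serre \cite{Serre} and Bourbaki \cite[VII, \S4, no.~9]{Bourbaki}, which also enters \cite{SV,GrossSurf}, and flags with trivial quotients are central to \cite{BHM}. Finally, perturbing a map without changing its kernel is a standard way to descend modules from a henselization or completion, see \cite[Section 3]{FSW}; compare \cite{Weston} for normal local rings of dimension two.

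\medskip
\noindent\textbf{Plan of the paper}: We close this section with the general results that we quote. Section two contains four elementary lemmas. Section three deals with curves and section four with normal surfaces.

\tableofcontents

\subsection{Conventions and Foundational Results}

From now on $\sX$ is of finite type over $k$ and has finite diagonal. We write $F^n$ for $F^{\oplus n}$ and $F^\vee$ for the dual of $F$. The following facts hold in every dimension.

\begin{enumerate}
\item[(F1)] There is a coarse space $\sX\to X$. Here $X$ is a separated algebraic space of finite type over $k$, and the map is a proper, quasi-finite universal homeomorphism (\cite{KM}, \cite[Theorem 6.12]{Rydh}). We identify $|\sX|$ with $|X|$.

\item[(F2)] There is a quasi-finite flat surjection $p:U\to\sX$ from an affine scheme \cite[Tag 06MF]{stacks}. There is also a finite surjection from a scheme onto $\sX$, which need not be flat \cite[Theorem 2.7]{EHKV}.

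\item[(F3)] A separated algebraic space of finite type over $k$ has a dense affine open subscheme. If its dimension is at most one, it is a quasi-projective scheme \cite[Tags 06NH, 0ADD, 09NZ]{stacks}.

\item[(F4)] Let $\sX'\to\sX$ be a flat affine morphism which is an isomorphism over a closed substack with open complement $\sX^\circ$. The category of quasi-coherent sheaves on $\sX$ is equivalent to the category of pairs of such sheaves on $\sX^\circ$ and $\sX'$ equipped with an isomorphism over $\sX^\circ\times_{\sX}\sX'$ \cite[Theorem B(1)]{HR}.

\item[(F5)] If $\sX$ has the resolution property, it is the quotient of a quasi-affine scheme by some $\mathbf{GL}_n$ (\cite{Totaro}, \cite[Theorem 1.1]{GrossTensor}).
\end{enumerate}

\noindent We use (F4) only for curves. Fact (F5) gives the last sentence of Theorem \ref{main} and is not used again.

\section{Tools}

\subsection{Henselian Neighborhoods and Semi-local Covers}\label{notation}

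Let $S\subset X$ be a finite set of closed points. Let $R$ be the product of the henselian local rings of $X$ at these points \cite[Tag 0BGW]{stacks}, let $\fm$ be its Jacobson radical, and put $Z=\Spec R$. The map $Z\to X$ is flat and affine, and it is an isomorphism over $S$. A subscript $Z$ denotes base change along this map, and a superscript $\circ$ denotes the complement of the preimage of $S$. We set
\[
\sW=\sX_Z^\circ=\sX^\circ\times_{\sX}\sX_Z
\]
and write $F_\sW$ for the pullback of a sheaf $F$ to $\sW$. Since $\sX^\circ\sqcup\sX_Z\to\sX$ is faithfully flat, local freeness and surjectivity can be tested on $\sX^\circ$ and $\sX_Z$.

\begin{lemma}\label{cover}
There is a finite flat surjection $g:T\to\sX_Z$ of constant degree, where $T$ is a scheme finite over $Z$.
\end{lemma}

\begin{proof}
The affine scheme $U_Z$ is quasi-finite and surjective over $Z$. As $R$ is a product of henselian local rings, $U_Z$ has an open and closed subscheme $T$ which is finite over $Z$ and contains the closed fibers. The map $T\to\sX_Z$ is flat, and it is finite because $\sX_Z\to Z$ has finite diagonal. Its degree is positive over each connected component of $\sX_Z$. To make the degrees equal, replace the part of $T$ over each component by a disjoint union of copies of itself.
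\end{proof}

\begin{lemma}\label{absorb}
Let $f:Y\to\sY$ be an affine morphism from the spectrum of a semi-local ring to an algebraic stack. If $P$ is a quasi-coherent $f_*\cO_Y$-module and $E$ is a vector bundle of constant rank $r$ on $\sY$, then $P\otimes_{\cO_\sY} E\cong P^r$.
\end{lemma}

\begin{proof}
Write $P=f_*P'$. The bundle $f^*E$ is free, so $P\otimes E\cong f_*(P'\otimes f^*E)\cong P^r$.
\end{proof}

\subsection{There are Enough Duals}

\begin{lemma}\label{duals}
Every coherent sheaf $F$ on $\sX$ is a quotient of $H^\vee$ for some coherent sheaf $H$.
\end{lemma}

\begin{proof}
The map $p:U\to\sX$ is affine, and $p_*\cO_U$ is the filtered union of its coherent subsheaves $H$ \cite[Proposition 15.4]{LMB}. Hence
\[
\mathrm{H}^0(U,p^*F)=\mathrm{H}^0(\sX,F\otimes p_*\cO_U)=\varinjlim_H \mathrm{H}^0(\sX,F\otimes H).
\]
So a section $s$ of $p^*F$ comes from a section $\sigma$ of some $F\otimes H$, and contraction with $\sigma$ is a map $H^\vee\to F$. The inclusion $H\subset p_*\cO_U$ is adjoint to a map $\lambda:p^*H\to\cO_U$. As $p$ is flat, $\lambda$ is a section of $p^*(H^\vee)$, and its image in $p^*F$ is $(1\otimes\lambda)(p^*\sigma)=s$. Now let $s$ run through a finite set of generators of $p^*F$ and take the direct sum.
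\end{proof}

\subsection{Flags on Quasi-affine Schemes of Dimension One}

\begin{lemma}\label{flag}
Let $N$ be a vector bundle of constant rank with trivial determinant on a noetherian quasi-affine scheme of dimension at most one. Then $N$ has a filtration by subbundles whose successive quotients are isomorphic to $\cO$.
\end{lemma}

\begin{proof}
By induction on the rank, it suffices to find a nowhere vanishing section when $\rk N\geq 2$.

Given distinct points $x_1,\dots,x_n$ and proper subspaces $L_i$ of the fibers $N(x_i)$, there is a section $s$ with $s(x_i)\notin L_i$ for all $i$. To see this, number the points so that $x_n$ is not a specialization of any other, and by induction choose $s$ which works for $i<n$. If $s(x_n)\in L_n$, replace $s$ by $s+cs'$, where $s'(x_n)\notin L_n$ and the function $c$ vanishes at $x_1,\dots,x_{n-1}$ but not at $x_n$. Both $s'$ and $c$ exist by quasi-affineness.

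Choose a section $s_1$ which is nonzero at all generic points. Its zeros form a finite set $\Sigma$ of closed points. Choose $s_2$ whose value is not a multiple of the value of $s_1$ at any generic point or any point of $\Sigma$. The locus where $s_1$ and $s_2$ are linearly dependent is then a finite set $\Sigma\sqcup\Sigma'$ of closed points. By prime avoidance, some function $c$ vanishes on $\Sigma'$ and at no point of $\Sigma$. The section $s_1+cs_2$ vanishes nowhere.
\end{proof}

\section{Curves have the Resolution Property}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (1)}]
The quasi-finite map $U\to X$ is finite over a dense affine open $X^\circ\subset X$. The complement $S$ is finite, and we use the notation of Section \ref{notation}. Taking copies as in Lemma \ref{cover}, we obtain from $U^\circ$ a finite flat surjection $f:Y\to\sX^\circ$ of constant degree $a$, with $Y$ finite over $X^\circ$. Let $g:T\to\sX_Z$ be as in Lemma \ref{cover}, of degree $b$. Put $A=f_*\cO_Y$ and $B=g_*\cO_T$. The schemes $Y_Z$ and $T^\circ$ are finite over the Artinian scheme $Z^\circ$, so two applications of Lemma \ref{absorb} give
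\begin{equation}\label{AB}
A_\sW^{b}\cong A_\sW\otimes B_\sW\cong B_\sW^{a}.
\end{equation}

Since $Y$ is affine and $f$ is faithfully flat, the functor $\Hom(A^\vee,-)=\mathrm{H}^0(Y,f^*(-))$ is exact and faithful. In other words, $A^\vee$ is a projective generator of the category of quasi-coherent sheaves on $\sX^\circ$. The same holds for $B^\vee$ on $\sX_Z$ and for $B^\vee_\sW$ on $\sW$, because $T$ and $T^\circ$ are affine.

Let $F$ be coherent on $\sX$. For large $n$ there are surjections
\[
u:E_1=(A^\vee)^{bn}\to F|_{\sX^\circ},\qquad v:E_2=(B^\vee)^{an}\to F_Z .
\]
Over $\sW$, use \eqref{AB} to identify $E_1$ with $E_2$. This bundle is projective, so it has endomorphisms $\alpha,\beta$ with $u\alpha=v$ and $v\beta=u$. Then
\[
(u,0)\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}=(u,v)=(0,v)\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}.
\]
Thus over $\sW$ there is an isomorphism $E_1^2\cong E_2^2$ which carries $(u,0)$ to $(0,v)$. By (F4), these two surjections glue to a surjection from a vector bundle onto $F$.
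\end{proof}

\section{Normal Surfaces have the Resolution Property}

By treating the connected components separately and using part (1), we may assume that $\sX$ is normal and integral of dimension two. Its singular locus is then a finite set of closed points. On the regular locus every reflexive coherent sheaf is locally free, since on a smooth cover one sees that the locus where it is not has codimension at least three.

Fix a nonempty finite set $S$ of closed points containing the singular ones, and use the notation of Section \ref{notation}. Restriction and pushforward identify reflexive sheaves on $\sX$ with vector bundles on $\sX^\circ$. The stack $\sX_Z$ is also normal, and the complement of $\sW$ has codimension two. Hence
\begin{equation}\label{hartogs}
\Hom(G,G')=\Hom(G_\sW,G'_\sW)\quad\text{for reflexive sheaves $G,G'$ on $\sX_Z$.}
\end{equation}
By flatness, this applies to pullbacks of reflexive sheaves on $\sX$. Theorem \ref{main} (2) will follow quickly from the next statement.

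\begin{proposition}\label{atS}
Let $F$ be a reflexive sheaf on $\sX$ whose determinant on $\sX^\circ$ is trivial. Then there is a map from a vector bundle to $F$ which is surjective at the points of $S$.
\end{proposition}

\subsection{The Curve and the Cover}

Choose a dense affine open subscheme of $X$ disjoint from $S$, and let $C\supset S$ be its reduced complement. It is purely one-dimensional \cite[Corollaire 21.12.7]{EGA}. By (F3), some dense affine open of $C$ contains $S$. Delete the finitely many other points of $C$ from $X$ and $\sX$. This does not affect Proposition \ref{atS}: the deleted points are regular, so a vector bundle with a map to $F$ extends across them by pushforward. We may therefore assume that
\begin{center}
\emph{both $C$ and $X\smallsetminus C$ are affine.}
\end{center}

Let $\sC\subset\sX^\circ$ be the reduced preimage of $C$. It is an effective Cartier divisor because $\sX^\circ$ is regular. For a reflexive sheaf $G$ on $\sX$, we write $G(n\sC)$ for the reflexive extension of the twist formed on $\sX^\circ$.

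Let $g:T\to\sX_Z$ be as in Lemma \ref{cover}. We also write $g$ for its restriction $T^\circ\to\sW$. The scheme $T^\circ$ is quasi-affine of dimension one, so Lemma \ref{flag} applies to it. Let $D\subset T^\circ$ be the pullback of $\sC$, which is an effective Cartier divisor by flatness. It is \emph{Artinian}, being finite over the zero-dimensional scheme $C_Z^\circ$. Its complement $T^\circ\smallsetminus D=T\times_X(X\smallsetminus C)$ is \emph{affine}, because $X$ is separated.

The next lemma links sheaves on $T^\circ$ to sheaves on $\sX$.

\begin{lemma}\label{PQ}
We may choose $T$ so that the following exist:
\begin{enumerate}
\item a reflexive sheaf $P$ on $\sX$ with $P_\sW\cong g_*P'$, where $P'$ is a vector bundle on $T^\circ$ of constant rank $r>0$ with trivial determinant;
\item a vector bundle $Q$ on $\sC$ which, viewed as a sheaf on $\sX^\circ$, satisfies $Q_\sW\cong g_*\cO_D$.
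\end{enumerate}
\end{lemma}

\begin{proof}
Start with any $T$, say of degree $b$. By (F2) there is a finite surjection $f:Y\to\sX$ from a scheme. Put $A=f_*\cO_Y$ and $P_0=A^\vee\oplus A^{\vee\vee}$. Then $P_0$ is a reflexive sheaf of some rank $r>0$, its determinant on $\sX^\circ$ is trivial, and it is an $A$-module. The scheme $Y_Z$ is finite over $Z$, so Lemma \ref{absorb} gives
\[
(P_0)_Z^b\cong (P_0)_Z\otimes g_*\cO_T\cong g_*g^*(P_0)_Z .
\]
So (1) holds with $P=P_0^b$ and $P'=g^*(P_0)_\sW$. Put $Q=P|_{\sC}$. Since $D$ is Artinian, $P'|_D$ is free, and so $Q_\sW\cong g_*(P'|_D)\cong(g_*\cO_D)^r$. Now replace $T$ by a disjoint union of $r$ copies of itself, each carrying $P'$, and replace $P$ by $P^r$, leaving $Q$ unchanged.
\end{proof}

\noindent We fix these choices from now on.

\subsection{Approximating Elementary Transformations}

\begin{definition}
An injective map of vector bundles on $T^\circ$ is \emph{admissible} if its cokernel has a finite filtration whose successive quotients are isomorphic to $\cO_D$.
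\end{definition}

For example, $\cO\to\cO(nD)$ is admissible for $n\geq0$, because line bundles on $D$ are trivial.

\begin{lemma}\label{local}
Let $0\to N\to L\xrightarrow{q} M\to 0$ be an exact sequence of vector bundles on $T^\circ$, and let $N'$ be another vector bundle. Suppose that $N$ and $N'$ have the same constant rank and have trivial determinants. Then for $n\gg0$ there is an admissible map of the form
\[
(q,\rho):L\to M\oplus N'(nD).
\]
\end{lemma}

\begin{proof}
Filter $N$ and $N'$ as in Lemma \ref{flag}. On the affine scheme $T^\circ\smallsetminus D$, the sequence and both filtrations split. So there we have a map $\rho:L\to N'$ whose restriction to $N$ respects the filtrations and induces the identity of $\cO$ on each graded piece. For $n\gg0$ it extends to a map $\rho:L\to N'(nD)$ on $T^\circ$. As the complement of $D$ is schematically dense, $\rho|_N$ still respects the filtrations, and it induces the inclusion $\cO\to\cO(nD)$ on each graded piece. Hence $\rho|_N$ is admissible. By the snake lemma, $(q,\rho)$ is injective and has the same cokernel as $\rho|_N$.
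\end{proof}

We now show that an admissible map can be realized on $\sX$ after a small perturbation.

\begin{proposition}\label{approx}
Let $N\to M$ be admissible, and let $G$ be a reflexive sheaf on $\sX$ with an identification $G_\sW=g_*M$. Write $\iota:g_*N\to G_\sW$ for the induced map. Then there are a reflexive subsheaf $E\subset G$ and a map
\[
\iota'\in\iota+\fm\Hom(g_*N,G_\sW)
\]
which is an isomorphism from $g_*N$ onto $E_\sW$.
\end{proposition}

\begin{proof}
The filtration of $M/N$ gives a chain of subsheaves between $N$ and $M$, which are vector bundles because $D$ is Cartier. We can treat the inclusions one at a time, starting from $M$ and using the pair $(E,\iota')$ from one step as the input for the next. The composite of the perturbed maps lies in $\iota+\fm\Hom(g_*N,G_\sW)$. So we may assume that $M/N\cong\cO_D$. By Lemma \ref{PQ} (2), there is then an exact sequence
\[
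0\to g_*N\xrightarrow{\ \iota\ }G_\sW\xrightarrow{\ \varphi\ }Q_\sW\to0 .
\]
Consider the $R$-submodule
\[
\Lambda=\varphi\circ\fm\End(G_\sW)\subset\Hom(G_\sW,Q_\sW).
\]

\emph{Step 1: each element of $\Hom(G_\sW,Q_\sW)$ is multiplied into $\Lambda$ by a power of $\fm$.} By adjunction, the map $\varphi\circ-:\End(G_\sW)\to\Hom(G_\sW,Q_\sW)$ is identified with $\Hom(g^*G_\sW,M)\to\Hom(g^*G_\sW,\cO_D)$. Its cokernel therefore embeds in $\mathrm{H}^1(T^\circ,g^*G_\sW^\vee\otimes N)$. This $R$-module vanishes after inverting any $t\in\fm$, since the locus $t\neq0$ in $T^\circ$ is the affine scheme $T_t$. So each of its elements is killed by a power of $\fm$. Multiplying once more by $\fm$ gives the claim.

\emph{Step 2: there is a map $\psi:G|_{\sX^\circ}\to Q$ with $\psi_\sW-\varphi\in\Lambda$.} Write $C=\Spec O$ and $C_Z=\Spec O^h$. The ring $O^h$ is a quotient of $R$, and it is the product of the henselizations of $O$ at the points of $S$. Maps $G|_{\sX^\circ}\to Q$ are sections of the bundle $G^\vee|_{\sC}\otimes Q$ on $\sC$, so flat base change for $\sC\to C$ gives
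\[
\Hom(G_\sW,Q_\sW)=\Hom(G|_{\sX^\circ},Q)\otimes_O O^h .
\]
Write $\varphi=\sum c_i\,(h_i)_\sW$ with $h_i:G|_{\sX^\circ}\to Q$ and $c_i\in O^h$. By Step 1 there is an $e$ with $\fm^e(h_i)_\sW\subset\Lambda$ for all $i$. The map $O\to O^h/\fm^eO^h$ is surjective, so we can choose $c_i'\in O$ congruent to $c_i$ modulo $\fm^e$. Take $\psi=\sum c_i'h_i$.

\emph{Step 3: the kernel of $\psi$.} By Step 2, $\psi_\sW=\varphi\circ(1+\delta)$ with $\delta\in\fm\End(G_\sW)$. By \eqref{hartogs} we have $\delta\in\fm\End(G_Z)$. So $1+\delta$ is surjective by Nakayama's lemma, and hence is an automorphism. The map
\[
\iota'=(1+\delta)^{-1}\iota=\iota-\delta(1+\delta)^{-1}\iota
\]
has the required form, and it is an isomorphism onto $\ker(\psi_\sW)=(\ker\psi)_\sW$. Finally, $\ker\psi$ is reflexive on $\sX^\circ$, because $G$ is locally free there and all associated points of $Q$ have codimension one. Let $E\subset G$ be its reflexive extension.
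\end{proof}

\subsection{Constructing the Vector Bundles}

\begin{proof}[\textbf{Proof of Proposition \ref{atS}}]
Put $B=g_*\cO_T$, a vector bundle on $\sX_Z$. We first construct a vector bundle $V$ on $\sX$ with $V_Z\cong B^r$. Lemma \ref{local}, with $N=L=\cO^r$, $M=0$ and $N'=P'$, gives an admissible map
\[
\cO^r\to P'(nD).
\]
The pushforward of its target is $P(n\sC)_\sW$. So Proposition \ref{approx} yields a reflexive sheaf $V$ on $\sX$ with $V_\sW\cong B_\sW^r$. Then $V_Z\cong B^r$ by \eqref{hartogs}. Being locally free on $\sX^\circ$ and on $\sX_Z$, the sheaf $V$ is a vector bundle, and its rank is positive.

Next put $M=(g^*F_Z)^r$, so that $g_*M\cong B^r\otimes F_Z\cong(V\otimes F)_Z$. Since $T$ is affine, there is a surjection $q:\cO_T^{rs}\to M$ for some $s$. On $T^\circ$ its kernel is a vector bundle with trivial determinant, of rank $rm$ where $m=s-\rk F$. Lemma \ref{local}, with $N'=\cO^{rm}$ and a new value of $n$, gives an admissible map
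\[
(q,\rho):\cO^{rs}\to M|_{T^\circ}\oplus\cO(nD)^{rm}.
\]
The pushforward of its target is $G_\sW$, where $G=(V\otimes F)\oplus V(n\sC)^m$. Proposition \ref{approx} and \eqref{hartogs} yield a reflexive subsheaf $E\subset G$ and an isomorphism $\iota':B^{rs}\to E_Z$. In particular, $E$ is a vector bundle.

The composite of $\iota'$ with the projection $E_Z\to(V\otimes F)_Z$ differs from the surjection $g_*q$ by an element of $\fm\Hom(B^{rs},(V\otimes F)_Z)$. Indeed, this holds over $\sW$, and \eqref{hartogs} applies. By Nakayama's lemma, $E\to V\otimes F$ is surjective at the points of $S$. The evaluation $V^\vee\otimes V\to\cO_\sX$ is surjective, so the composite
\[
V^\vee\otimes E\to V^\vee\otimes V\otimes F\to F
\]
is also surjective at these points.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (2)}]
Duals of coherent sheaves are reflexive, so by Lemma \ref{duals} it suffices to treat a reflexive sheaf $F$. Replacing $F$ by $F\oplus F^\vee$, we may assume that its determinant on the regular locus is trivial. For a closed point $x$, apply Proposition \ref{atS} with $S$ consisting of $x$ and the singular points. We obtain a map from a vector bundle to $F$ which is surjective on a neighborhood of $x$. Finitely many of these neighborhoods cover $\sX$, and the sum of the corresponding maps is surjective.
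\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{brauer}}]
This is the usual argument (see \cite{EHKV,Mathur}). We may assume that $\sX$ is connected. By the Kummer sequence, a torsion class comes from a $\mu_n$-gerbe $\sG\to\sX$. This map is a smooth homeomorphism with finite diagonal, so Theorem \ref{main} applies to $\sG$. There is a nonzero coherent sheaf of $\mu_n$-weight one on $\sG$: push forward the standard character from a geometric fiber $\mathrm{B}\mu_n$ and take a coherent subsheaf. Write it as a quotient of a vector bundle. The weight one summand of that bundle has positive rank, and its endomorphism algebra descends to an Azumaya algebra on $\sX$ with the given class.
\end{proof}

\end{document}
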